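\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\me}{\widetilde{\alpha}}
\newcommand{\e}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ord}{\operatorname{ord}}
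\newcommand{\lra}{\longrightarrow}
\newcommand{\plus}{\overset{+1}{\longrightarrow}}

\begin{document}

\title{Minimal exponents of face polynomials and Jordan normal forms of Milnor monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By comparing mixed Hodge structures along a pencil, we extend the formulas of Matsui--Takeuchi and Stapledon for the numbers of Jordan blocks to Newton degenerate polynomials. For convenient polynomials and for isolated singularities, it suffices that the minimal exponents of the face polynomials exceed an explicit bound. In the top degree this bound is optimal for every dimension, every size $\geq 2$ and every eigenvalue. For arbitrary polynomials it is not sufficient, but a larger one is.
\end{abstract}

\section{Introduction}\label{sec:1}

In this paper we use mixed Hodge modules to determine how degenerate a polynomial may be before its Newton polyhedron stops computing the Jordan blocks of its Milnor monodromy. Let $f=\sum_v a_vx^v\in\CC[x_1,\ldots,x_n]$ ($n\geq 2$) be a non-zero polynomial with $f(0)=0$, and let $F_f$ be its Milnor fiber at the origin. For $j\geq 1$, $1\leq k\leq j+1$ and a root of unity $\lambda$, let $J^j_{k,\lambda}(f)$ be the number of Jordan blocks of size $k$ and eigenvalue $\lambda$ in the monodromy of $H^j(F_f;\CC)$. We omit $j$ when $j=n-1$.

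Let $\Gamma=\Gamma_+(f)$ be the Newton polyhedron of $f$. For a compact face $\gamma$ of $\Gamma$ put $f_\gamma=\sum_{v\in\gamma}a_vx^v$, and call $\{f_\gamma=0\}\subset(\CC^*)^n$ a face hypersurface. One says that $f$ is non-degenerate if all face hypersurfaces are smooth and reduced, and convenient if $\Gamma$ meets every coordinate axis. We write $J^j_{k,\lambda}(\Gamma)$ for $J^j_{k,\lambda}(g)$, where $g$ is non-degenerate with $\Gamma_+(g)=\Gamma$. The choice of $g$ does not matter, as will also follow from Theorem \ref{thm:comp}.

For convenient $\Gamma$, Matsui and Takeuchi \cite[Theorems 1.1 and 1.2]{MT} computed these numbers for the two largest sizes. Let $\ell_i(\alpha)$ be the total number of lattice points in the relative interiors of the polytopes $\alpha\gamma$, where $\gamma$ runs over the $i$-dimensional compact faces lying in no coordinate hyperplane. For $\lambda=\exp(2\pi\sqrt{-1}\alpha)$ with $0<\alpha<1$, their formulas can be written as
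\begin{gather}
J_{n,\lambda}(\Gamma)=\ell_0(\alpha),\qquad J_{n-1,\lambda}(\Gamma)=\ell_1(\alpha)+\ell_1(1-\alpha),\label{eq:MT1}\\
J_{n-1,1}(\Gamma)=\ell_0(1)+\ell_1(1),\qquad J_{n-2,1}(\Gamma)=2\ell_2(1)\quad(n\geq3).\label{eq:MT2}
\end{gather}
The first formula in \eqref{eq:MT2} goes back to van Doorn--Steenbrink \cite{DS}. Stapledon \cite{Sta} then found combinatorial formulas for all the $J_{k,\lambda}(\Gamma)$. See T.~Saito \cite{TS} for non-convenient polyhedra, and M.~Saito \cite{SaD} and Jung--Kim--Saito--Yoon \cite{JKSY} for spectral pairs. All these formulas assume non-degeneracy. Among degenerate polynomials, superisolated and Yomdin--L\^e surface singularities were studied by Artal Bartolo \cite{Ar} and Mart\'in-Morales \cite{MM}.

We measure the degeneracy of $f$ by a single number. For a function $h$ with $h(x)=0$, the minimal exponent $\me_x(h)$ is the negative of the largest root of $b_{h,x}(s)/(s+1)$, where $b_{h,x}$ is the local Bernstein--Sato polynomial. We put $\me_x(h)=\infty$ if $h(x)\neq0$ or $dh(x)\neq0$. Set
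\begin{equation}
\delta(f)=\min\{\me_x(f_\gamma)\mid \gamma\text{ a compact face of }\Gamma,\ x\in(\CC^*)^n\}\in\QQ_{>0}\cup\{\infty\}.
\end{equation}
Then $\delta(f)=\infty$ exactly when $f$ is non-degenerate. The face hypersurfaces have rational singularities if and only if $\delta(f)>1$, and they are log canonical divisors if and only if $\delta(f)\geq1$. If their multiplicities are at most $m$, then $\delta(f)\geq1/m$. For a root of unity $\mu\neq1$ put $\e(\mu)=1/\ord(\mu)$, and put $\e(1)=0$.

\begin{theorem}\label{thm:A}
Suppose that $f$ is convenient or has an isolated singularity at $0$. Put $\kappa=j+1-k$. If
\begin{equation}\label{eq:A}
\delta(f)>\frac{\kappa}{2}+\e\big((-1)^{\kappa}\lambda\big),
\end{equation}
then $J^j_{k,\lambda}(f)=J^j_{k,\lambda}(\Gamma)$.
\end{theorem}

\noindent In particular, all blocks of size $k>n+1-2\delta(f)$ in $H^{n-1}(F_f;\CC)$ are counted by the Newton polyhedron, and by Stapledon's formulas if $f$ is convenient. Note that a convenient degenerate polynomial may have non-isolated singularities. For the two largest sizes we get the following.

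\begin{corollary}\label{cor:MT}
Let $f$ be convenient, and let $\lambda=\exp(2\pi\sqrt{-1}\alpha)$ be a root of unity with $0<\alpha<1$.
\begin{enumerate}
\item[(i)] If $\delta(f)>1/\ord(\lambda)$, then $J_{n,\lambda}(f)=\ell_0(\alpha)$. This applies whenever $\ord(\lambda)$ exceeds the multiplicities of the face hypersurfaces.
\item[(ii)] If $\delta(f)>5/6$, for example if the face hypersurfaces are log canonical, then both formulas \eqref{eq:MT1} hold for $f$.
\item[(iii)] If the face hypersurfaces have rational singularities, then all four formulas \eqref{eq:MT1}, \eqref{eq:MT2} hold for $f$.
\end{enumerate}
\end{corollary}

The next theorem shows that the bound \eqref{eq:A}, including its dependence on $\lambda$, is optimal.

\begin{theorem}\label{thm:B}
Let $2\leq k\leq n$, and let $\lambda$ be a root of unity with $(k,\lambda)\neq(n,1)$. Then there is a convenient polynomial $f$ in $n$ variables, with an isolated singularity at $0$, such that
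\[
\delta(f)=\frac{n-k}{2}+\e\big((-1)^{n-k}\lambda\big)\quad\text{and}\quad J_{k,\lambda}(f)>0=J_{k,\lambda}(\Gamma).
\]
\end{theorem}

\noindent In the excluded case $(k,\lambda)=(n,1)$, the condition \eqref{eq:A} always holds. It is natural to ask whether Theorem \ref{thm:A} is true for every polynomial. We show that it is not, and prove the following substitute.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item[(i)] Let $f$ be arbitrary and put $\kappa=j+1-k$. If $\delta(f)>\kappa+\e(\lambda)$, then $J^j_{k,\lambda}(f)=J^j_{k,\lambda}(\Gamma)$.
\item[(ii)] There is a polynomial $f$ in four variables with $\delta(f)=3/2$ and $J_{3,-1}(f)=0<J_{3,-1}(\Gamma)$.
\end{enumerate}
\end{theorem}

\noindent In (ii) the bound of (i) is attained, whereas the right side of \eqref{eq:A} is only $1/2$.

Section \ref{sec:2} recalls minimal exponents and introduces a class of complexes whose Hodge filtrations lie in a prescribed range. In Section \ref{sec:3} we join $f$ to a non-degenerate polynomial by a pencil, and show that the cohomology of the Milnor fiber changes only in that range. The model for this comparison is the theory of proper degenerations with higher Du Bois or higher rational singularities, due to Kerr--Laza \cite{KL}, Friedman--Laza \cite{FL} and Acu\~na--Kerr \cite{AK}. Here the hypothesis concerns the face hypersurfaces instead of the special fiber, and we must keep track of a second monodromy. In Section \ref{sec:4} we deduce the theorems above and a parallel result on spectral pairs (Theorem \ref{thm:sp}).

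\section{Preliminary definitions and lemmas}\label{sec:2}

We first collect the known facts on minimal exponents that we need; see \cite[Section 6]{MP} for an account. Let $h$ be a non-zero regular function on a smooth variety $X$. The function $x\mapsto\me_x(h)$ is positive and lower semicontinuous in the Zariski topology. It depends only on the analytic germ of the divisor of $h$, and it is compatible with smooth pull-backs. The log canonical threshold is $\min\{\me_x(h),1\}$, and the singularity is rational if and only if $\me_x(h)>1$ (\cite{Sa93}). Let $B_h=\mathcal O_X[\partial_t]$ be the direct image of $\mathcal O_X$ by the graph of $h$. Let $F_i$ be its filtration by the order in $\partial_t$, and $V$ the Kashiwara--Malgrange filtration, indexed so that $\partial_tt-\beta$ is nilpotent on $\Gr_V^\beta$.

\begin{proposition}\label{prp:me}
\begin{enumerate}
\item[(i)] {\rm(\cite{Sa94})} If $h(x)=h'(x')=0$, then the sum of $h$ and $h'$ in separate variables has minimal exponent $\me_x(h)+\me_{x'}(h')$ at $(x,x')$.
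\item[(ii)] {\rm(\cite[Theorem E]{MP})} If $X_0\subset X$ is a smooth subvariety through $x$ and $h|_{X_0}\neq0$, then $\me_x(h|_{X_0})\leq\me_x(h)$.
\item[(iii)] {\rm(\cite{Sa16}, \cite[Section 6]{MP})} If $0\leq\beta<1$ and $i+\beta<\me_x(h)$, then $F_i\Gr_V^\beta B_h=0$ near $x$.
\end{enumerate}
\end{proposition}

We use Saito's mixed Hodge modules \cite{Sa88}, \cite{Sa90}. In order to separate eigenvalues, we extend the coefficients from $\QQ$ to a cyclotomic field $\EE\subset\CC$ containing the finitely many roots of unity that occur. Thus a module comes with an action of $\EE$, and its filtered $\mathcal D$-module is the summand on which $\EE$ acts through $\EE\subset\CC$. Let $D(X)$ be the bounded derived category, and $H^lK$ the cohomology modules of $K\in D(X)$. All functors are derived. For a closed subset $i\colon Z\to X$ put $K_Z=i_*i^*K$. Complexes on $Z$ are regarded as complexes on $X$.

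The nearby and vanishing cycle functors of a function $h$ are normalized so that $K_{h^{-1}(0)}\to\psi_hK\to\phi_hK$ is a distinguished triangle. We write $T_s$ for the semisimple part of the monodromy, $N$ for the logarithm of its unipotent part, and $\psi_{h,\lambda}$, $\phi_{h,\lambda}$ for the $\lambda$-eigenparts of $T_s$. By convention $T_s$ acts on $\Gr_V^\beta$ by $\exp(-2\pi\sqrt{-1}\beta)$. The monodromy of $H^j(F_f;\CC)$ is defined over $\QQ$. Hence the numbers $J^j_{k,\lambda}$ are invariant under Galois conjugation of $\lambda$, and in particular they do not depend on this convention.

For a mixed Hodge module $M$ on a smooth variety, let $F^p=F_{-p}$ be the Hodge filtration of the underlying right $\mathcal D$-module. Put
\[
p^+(M)=\sup\{p\mid F^pM\neq0\},\qquad p^-(M)=-p^+(\DD M),
\]
where $\DD$ is the duality functor. On a point, these are the largest and the smallest $p$ with $\Gr_F^pM\neq0$. The twist $(-1)$ increases both by $1$. By strictness, $p^+$ of an extension is the maximum of $p^+$ of its two terms, and $p^-$ is the minimum. From now on we fix a real number $\delta>0$.

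\begin{definition}
For $\lambda=\exp(2\pi\sqrt{-1}\alpha)$ with $0\leq\alpha<1$, let $\cN_\lambda$ be the class of complexes $K$ on smooth varieties such that
\[
p^-(H^lK)+\alpha\geq\delta\quad\text{and}\quad p^+(H^lK)+\alpha\leq l+1-\delta\qquad(l\in\ZZ).
\]
\end{definition}

This condition is Zariski local. It is stable under extensions, direct summands, and the operations $[-1]$ and $(-1)[-1]$. Estimates like (i) and (ii) below are familiar in the study of Du Bois complexes (cf.\ \cite{Pa}).

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(i)] For a closed embedding $i$, the functors $i_*i^*$ and $i_*i^!$ preserve $\cN_\lambda$.
\item[(ii)] Direct images by finite morphisms preserve $\cN_\lambda$. If $K\in\cN_\lambda$ has compact support, then $R\Gamma(X;K)\in\cN_\lambda$.
\item[(iii)] In a distinguished triangle $K'\to K\to K(-1)\plus$, we have $K'\in\cN_\lambda$ if and only if $K\in\cN_\lambda$.
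\end{enumerate}
\end{lemma}

\begin{proof}
(i) Working locally and by induction, we may assume that the closed subset is defined by one function $h$. For a module $M$, consider the modules $\Psi=\psi_{h,1}M[-1]$ and $\Phi=\phi_{h,1}M[-1]$. Their Hodge filtrations are induced from that of the direct image of $M$ by the graph of $h$, with a shift by one for $\Psi$. Hence $p^+(\Psi)\leq p^+(M)-1$ and $p^+(\Phi)\leq p^+(M)$. By \cite[2.24]{Sa90}, $i^*M$ is the complex $\Psi\to\Phi$ in degrees $-1,0$, and $i^!M$ is $\Phi\to\Psi(-1)$ in degrees $0,1$. This gives the upper bounds. It also shows that neither functor increases $p^+$, so by duality neither decreases $p^-$.

(ii) The filtered direct image by a proper morphism does not increase $p^+$. By duality it does not decrease $p^-$. This settles the case of finite morphisms, whose direct images are exact. For a module $M$ with compact support we have $\Gr_F^pH^l(X;M)=H^l(X;\Gr_F^p{\rm DR}\,M)$. The term of degree $-i$ in $\Gr_F^p{\rm DR}\,M$ is $\Gr_F^{p+i}M\otimes\bigwedge^iT_X$. So this complex lies in degrees $\geq p-p^+(M)$, and $p^+(H^l(X;M))\leq p^+(M)+l$.

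(iii) The complex $K'$ is an extension of $K$ by $K(-1)[-1]$, which gives one implication. Conversely, if $H^lK\neq0$, the kernel of $H^lK\to H^lK(-1)$ has $p^-=p^-(H^lK)$, and the cokernel has $p^+=p^+(H^lK)+1$. The former is a quotient of $H^lK'$ and the latter is a submodule of $H^{l+1}K'$.
\end{proof}

\begin{lemma}\label{lem:phi}
If $\me_x(h)\geq\delta$, then $\phi_{h,\lambda}\EE_X\in\cN_\lambda$ near $x$.
\end{lemma}

\begin{proof}
Let $d=\dim X$, and write $\bar\lambda=\exp(2\pi\sqrt{-1}\beta)$ with $0\leq\beta<1$. The only cohomology module is $M_\lambda=H^{d-1}\phi_{h,\lambda}\EE_X$. Its left $\mathcal D$-module is $\Gr_V^\beta B_h$, and $F_i$ corresponds to $F^p$ with $p+\alpha=d-i-\beta$. So Proposition \ref{prp:me} (iii) gives $p^+(M_\lambda)+\alpha\leq d-\delta$. Apply this to $\bar\lambda$ and use the self-duality $\DD M_\lambda\simeq M_{\bar\lambda}(d-\alpha-\beta)$ of vanishing cycles (\cite[Section 5.2]{Sa88}). We obtain $p^+(\DD M_\lambda)\leq\alpha-\delta$.
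\end{proof}

Write $\loc_hK$ for the direct image of $K|_{\{h\neq0\}}$ to $X$. For a root of unity $\mu$, let $L_\mu\in D(\CC)$ be the direct image of the rank one variation of type $(0,0)$ on $\CC^*$ with monodromy $\mu^{-1}$. Since $\psi_{h,1}(K\otimes h^*L_\mu)\simeq\psi_{h,\mu}K$, we have the Wang triangle
\begin{equation}\label{eq:Wang}
\big(\loc_h(K\otimes h^*L_\mu)\big)_{h^{-1}(0)}\lra\psi_{h,\mu}K\overset{N}{\lra}\psi_{h,\mu}K(-1)\plus .
\end{equation}
With $i\colon h^{-1}(0)\to X$ the inclusion, put
\[
\Theta_{h,\mu}(K)=i_*i^!(K\otimes h^*L_\mu)[1].
\]
This is an exact functor of $K$, and it is the cone of $K\otimes h^*L_\mu\to\loc_h(K\otimes h^*L_\mu)$.

\begin{lemma}\label{lem:Theta}
For any $\lambda$ and $\mu$, we have $\Theta_{h,\mu}(K)\in\cN_\lambda$ if and only if $\phi_{h,\mu}K\in\cN_\lambda$.
\end{lemma}

\begin{proof}
If $\mu\neq1$, the stalk of $L_\mu$ at $0$ vanishes. Then the first term of \eqref{eq:Wang} is $\Theta_{h,\mu}(K)$, and Lemma \ref{lem:N} (iii) applies.

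Let $\mu=1$. The triangle
\begin{equation}\label{eq:L1}
\EE_{\CC}\lra L_1\lra\EE_{\{0\}}(-1)[-1]\plus
\end{equation}
shows that $\Theta_{h,1}(K)$ is the cone of the Gysin morphism $i^*K(-1)[-1]\to i^!K[1]$, given by the cup product with the class of $d\log h$. On the underlying constructible complexes this is, up to sign, the composite
\[
i^*K(-1)[-1]\lra\psi_{h,1}K(-1)[-1]\lra i^!K[1].
\]
Whether a cone lies in $\cN_\lambda$ depends only on the maps induced on cohomology modules, and these are determined by the underlying maps of perverse sheaves. So we may replace $\Theta_{h,1}(K)$ by the cone $C$ of this composite. The two factors have cones $\phi_{h,1}K(-1)[-1]$ and $\phi_{h,1}K$. The octahedral axiom gives a triangle $C\to\phi_{h,1}K\to\phi_{h,1}K(-1)\plus$, and Lemma \ref{lem:N} (iii) applies again.
\end{proof}

\section{Milnor fibers along pencils}\label{sec:3}

On a toric modification, $f$ becomes a monomial times a function $h$, and the face polynomials control only the restrictions of $h$ to torus orbits. We begin with a local statement showing that this control suffices.

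For $I\subset\{1,\ldots,r\}$ and positive integers $e_i$ ($i\in I$), let $\varpi\colon\CC^I\to\CC^r$ be the map $(\eta_i)\mapsto(\eta_i^{e_i})$ onto the coordinate subspace indexed by $I$. Let $\cT_r\subset D(\CC^r)$ be the smallest class that contains all the $\varpi_*\EE$ and is stable under extensions, direct summands, $[-1]$ and $(-1)[-1]$. It has the following properties.
\begin{enumerate}
\item[(a)] $L_\mu\in\cT_1$. For $\mu=1$ use \eqref{eq:L1}. For $\mu\neq1$, $L_\mu$ is a direct summand of some $\varpi_*\EE$.
\item[(b)] $\cT_r\boxtimes\cT_{r'}\subset\cT_{r+r'}$, as one sees on generators.
\item[(c)] If $G\in\cT_r$ and $Z$ is a union of coordinate subspaces, then $G_Z\in\cT_r$. For a single subspace, generators go to generators. In general use the triangles $G_{Z\cap Z'}[-1]\to G_{Z\cup Z'}\to G_Z\oplus G_{Z'}\plus$.
\end{enumerate}

\begin{proposition}\label{prp:loc}
Let $y\colon X\to\CC^r$ be a smooth morphism. Let $h$ be a regular function on $X$ whose restriction to $X_0=y^{-1}(0)$ has minimal exponent $\geq\delta$ at every point. Then for $G\in\cT_r$ we have $\Theta_{h,\lambda}(y^*G)\in\cN_\lambda$ on a neighborhood of $X_0$.
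\end{proposition}

\begin{proof}
It suffices to treat $G=\varpi_*\EE$. The variety $X'=X\times_{\CC^r}\CC^I$ is smooth and the projection $\rho\colon X'\to X$ is finite. By base change and the projection formula,
\[
\Theta_{h,\lambda}(y^*G)\simeq\rho_*\Theta_{h\circ\rho,\lambda}(\EE_{X'}).
\]
The set $\rho^{-1}(X_0)$ is the smooth subvariety $\{\eta=0\}\simeq X_0$, on which $h\circ\rho$ restricts to $h|_{X_0}$. By Proposition \ref{prp:me} (ii), $h\circ\rho$ has minimal exponent $\geq\delta$ along it. Now apply Lemmas \ref{lem:phi}, \ref{lem:Theta} and \ref{lem:N} (ii).
\end{proof}

Let $H$ be a rational mixed Hodge structure with an automorphism $T_s$ of finite order, and let $I^{p,q}$ be its Deligne bigrading. For $a,b\in\QQ$ with $a+b\in\ZZ$ put
\[
H^{a,b}=I^{\lfloor a\rfloor,\lfloor b\rfloor}\cap\operatorname{Ker}\big(T_s-\exp(2\pi\sqrt{-1}a)\big).
\]
These are exact functors of $H$, their direct sum is $H_\CC$, and $\dim H^{a,b}=\dim H^{b,a}$. We apply this to $H^j(F_f)=H^j((\psi_f\QQ)_0)$, on which $N$ has bidegree $(-1,-1)$. For $j\geq1$, Lemmas \ref{lem:phi} and \ref{lem:N} (i), used with a small $\delta>0$, show that
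\begin{equation}\label{eq:range}
H^j(F_f)^{a,b}\neq0\ \Longrightarrow\ 0<a,b<j+1.
\end{equation}

Now let $f$ and $g$ have the same Newton polyhedron $\Gamma$, and assume that one of them is non-degenerate. Put $f_t=(1-t)f+tg$. For general $t$, that is, for all but finitely many $t$, the polynomial $f_t$ is non-degenerate with Newton polyhedron $\Gamma$.

\begin{theorem}\label{thm:comp}
Assume $\delta\leq\delta(f)$ and fix $j$.
\begin{enumerate}
\item[(i)] The groups $H^j(F_{f_t})$ for general $t$ form an admissible variation of mixed Hodge structures, on which $T_s$ and $N$ act.
\item[(ii)] Let $V$ be its limit at $t=0$, and $N_t$ the logarithm of the unipotent part of its monodromy around $t=0$. There are morphisms of mixed Hodge structures with actions of $T_s$ and $N$
\[
H^j(F_f)\longleftarrow A\lra V
\]
which are bijective in every bidegree $(a,b)\notin[\delta,j+1-\delta]^2$. The image of $A$ in $V$ is killed by $N_t$.
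\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the universal family.} Let $S$ be the vector space spanned by the monomials occurring in $f$ or $g$. Choose a projective birational toric morphism $\pi\colon Y\to\CC^n$, with $Y$ smooth, which makes the ideal generated by $S$ invertible and is an isomorphism outside its zero set. The fiber $E=\pi^{-1}(0)$ is a compact union of orbits. Define $\cF\colon Y\times S\to\CC$ by $\cF(z,s)=s(\pi(z))$, and put
\[
\cP=(\psi_\cF\EE)_{E\times S},\qquad \cK_\lambda=\loc_\cF(\cF^*L_\lambda).
\]

Each orbit in $E$ is the closed orbit $\{y=0\}$ of a chart $X=\CC^r\times(\CC^*)^{n-r}$, where $y\colon X\to\CC^r$ is the projection. The interior of its cone consists of positive weights, so it selects a compact face $\gamma$ of $\Gamma$. On $X\times S$ we have $\cF=y^\nu\cH$, where the monomial $y^\nu$ generates the pull-back of the above ideal. Put $h=\cH(\cdot,f)$. The pull-back of $h|_{y=0}$ to the open torus is $y^{-\nu}f_\gamma$. Therefore
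\begin{equation}\label{eq:hyp}
h|_{y=0}\text{ has minimal exponent }\geq\delta\text{ at every point.}
\end{equation}

The derivative of $\cH$ with respect to the coefficient of a vertex of $\gamma$ is a unit. So $(y,\cH)\colon X\times S\to\CC^{r+1}$ is smooth. Smooth base change and the K\"unneth formula give
\begin{equation}\label{eq:K}
\cK_\lambda|_{X\times S}\simeq y^*G\otimes\cH^*L_\lambda,\qquad G=G_1\boxtimes\cdots\boxtimes G_r,
\end{equation}
where $G_i=L_{\lambda^{\nu_i}}$ if $\nu_i>0$ and $G_i=\EE_\CC$ if $\nu_i=0$. By (a) and (b), $G\in\cT_r$.

\emph{Step 2: restriction to $f$.} Let $\iota\colon Y\times\{f\}\to Y\times S$ be the inclusion. Applying $\psi_\cF$ to $\EE\to\iota_*\EE$, we get a morphism
\[
u_f\colon\iota^*\cP\lra(\psi_{f\circ\pi}\EE)_E .
\]
Since $\pi$ is an isomorphism over $\{f\neq0\}$, the global cohomology of the target is $H^*(F_f)$. We claim that the $\lambda$-part of the cone of $u_f$ lies in $\cN_\lambda$.

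Apply \eqref{eq:Wang} to the cone of $\EE\to\iota_*\EE$. By Lemma \ref{lem:N} (i) and (iii), it suffices to show that the cone of
\[
\iota^*\cK_\lambda\lra\loc_{f\circ\pi}(\iota^*\cK_\lambda)
\]
lies in $\cN_\lambda$ near $E$. On $X$ the source is $y^*G\otimes h^*L_\lambda$ by \eqref{eq:K}. Over $\{h\neq0\}$ the factor $h^*L_\lambda$ is a local system, so there the source is unchanged by $\loc_{y^\nu}$. Hence the target is $\loc_h(y^*G\otimes h^*L_\lambda)$, and the cone is $\Theta_{h,\lambda}(y^*G)$. The claim follows from \eqref{eq:hyp} and Proposition \ref{prp:loc}.

Let $P\in D(Y\times\CC)$ be the pull-back of $\cP$ by $t\mapsto f_t$, and let $M\in D(\CC)$ be its direct image. For general $t$ the claim applies to $f_t$ with $\delta$ arbitrarily large. So $u_{f_t}$ identifies $H^j(M_t)$ with $H^j(F_{f_t})$. The cohomology sheaves of $M$ are generically admissible variations (\cite[3.27]{Sa90}). This proves (i), and $V=H^j(\psi_tM)$.

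\emph{Step 3: vanishing cycles of the pencil.} We claim that $\phi_tP_\lambda\in\cN_\lambda$, where $P_\lambda$ is the $\lambda$-part of $P$. Let $K$ be the pull-back of $(\cK_\lambda)_{E\times S}$ to $Y\times\CC$. By \eqref{eq:Wang} there is a triangle $\phi_tK\to\phi_tP_\lambda\to\phi_tP_\lambda(-1)\plus$. By Lemmas \ref{lem:N} (iii) and \ref{lem:Theta}, it therefore suffices to show that $\Theta_{t,\mu}(K)\in\cN_\lambda$ for every $\mu$. This complex is supported on $E\times\{0\}$, so we may work in $X\times\CC$ near $\{y=t=0\}$.

We have $E\cap X=y^{-1}(Z)$ for a union $Z$ of coordinate subspaces. Put $\tilde h(\cdot,t)=\cH(\cdot,f_t)$. By \eqref{eq:K},
\[
K':=K\otimes t^*L_\mu\simeq(y,t)^*G'\otimes\tilde h^*L_\lambda,\qquad G'=G_Z\boxtimes L_\mu,
\]
and $G'\in\cT_{r+1}$ by (a)--(c). The restriction of $\tilde h$ to $\{y=t=0\}$ is $h|_{y=0}$. Thus Proposition \ref{prp:loc}, applied to the smooth morphism $(y,t)$, shows that the cone $Q$ of $K'\to\loc_{\tilde h}K'$ lies in $\cN_\lambda$.

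Let $i$ be the inclusion of $\{t=0\}$. The costalk of $L_\mu$ at $0$ vanishes, so $i^!K'=0$ over $\{\tilde h\neq0\}$. Hence $i^!\loc_{\tilde h}K'=0$, and
\[
\Theta_{t,\mu}(K)=i_*i^!K'[1]\simeq i_*i^!Q .
\]
This lies in $\cN_\lambda$ by Lemma \ref{lem:N} (i), which proves the claim.

\emph{Step 4: conclusion.} Put $A=H^j(M_0)$. The two morphisms in (ii) are induced by $u_f$ and by the specialization $M_0\to\psi_tM$. The image of the second is invariant under the monodromy in $t$. By the two claims and Lemma \ref{lem:N} (ii), the cohomology of both cones in degrees $j-1$ and $j$ has only bidegrees $(a,b)$ with $\delta\leq a\leq j+1-\delta$. Both cones are defined over $\QQ$, so $b$ satisfies the same inequalities. The long exact sequences give (ii).
\end{proof}

Exchanging $f$ and $g$, we see that if $g$ is non-degenerate, then $H^j(F_g)$ has the same Jordan normal form as $H^j(F_{f_t})$ for general $t$, and hence as $V$. In particular $J^j_{k,\lambda}(\Gamma)$ is well defined, and it counts the blocks of $(V,T_s,N)$.

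\section{Jordan normal forms for degenerate polynomials}\label{sec:4}

Let $g$ be non-degenerate with $\Gamma_+(g)=\Gamma_+(f)$. Fix $j\geq1$ and $\delta\leq\delta(f)$, put $H=H^j(F_f)$, and let $V$ be as in Theorem \ref{thm:comp}. In each of $H$ and $V$ choose a Jordan basis for $N$ consisting of bihomogeneous vectors. A block of size $k$ then passes through bidegrees
\[
(a,b),\ (a+1,b+1),\ \ldots,\ (a+k-1,b+k-1).
\]
We call the first its bottom and the last its top. Its eigenvalue is $\exp(2\pi\sqrt{-1}a)$.

\begin{definition}
A bidegree $(a,b)$ is \emph{low} if $\min\{a,b\}<\delta$, \emph{high} if $\max\{a,b\}>j+1-\delta$, and \emph{outer} if it is low or high. A block is \emph{long} if its bottom is low and its top is high.
\end{definition}

\begin{lemma}\label{lem:long}
The spaces $H$ and $V$ have the same number of long blocks of each size and eigenvalue.
\end{lemma}

\begin{proof}
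Put $\mathbf 1=(1,1)$. For $Q=P+i\mathbf 1$ with $i\geq0$, the rank $r(P,Q)$ of $N^i$ from bidegree $Q$ to bidegree $P$ is the number of blocks passing through both. So the number of blocks with bottom $P$ and top $Q$ is
\[
r(P,Q)-r(P-\mathbf 1,Q)-r(P,Q+\mathbf 1)+r(P-\mathbf 1,Q+\mathbf 1).
\]
If $P$ is low and $Q$ is high, all the bidegrees here are outer. By Theorem \ref{thm:comp}, the four ranks are then the same for $H$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (i)]
Put $\e=\e(\lambda)$ and choose $\delta$ with $\kappa+\e<\delta\leq\delta(f)$. By Galois conjugation we may assume $\lambda=\exp(2\pi\sqrt{-1}\e)$. The bidegrees of $H$ satisfy \eqref{eq:range}. So do those of $V$, because passing to the limit preserves the ranks of the Hodge filtration on each eigenspace.

Consider a block of size $k$ and eigenvalue $\lambda$ with bottom $(a,b)$. Then $a\equiv\e$ and $b\equiv-\e$ modulo $\ZZ$. From $a+k-1<j+1$ we get $a\leq\kappa+\e<\delta$. From $b>0$ we get $b+k-1\geq k-\e>j+1-\delta$. So the block is long, and Lemma \ref{lem:long} applies.
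\end{proof}

To halve the bound we use the symmetry of isolated singularities. For $P=(a,b)$ put $P^*=(j+1-b,j+1-a)$. This reflection exchanges low and high bidegrees, and $P^*-P\in\ZZ\mathbf 1$.

\begin{lemma}\label{lem:HL}
Assume that $f_t$ has at most an isolated singularity at $0$ for general $t$, and let $P$ be an outer bidegree.
\begin{enumerate}
\item[(i)] In both $V$ and $H$, the power of $N$ between the bidegrees $P$ and $P^*$ is bijective.
\item[(ii)] We have $\dim H^P=\dim H^j(F_{f_t})^P$ for general $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:comp} we may replace $H$ by $V$. We may also assume $j=n-1$, since otherwise $V=0$. Let $W$ be the filtration of $V$ that comes from the weight filtrations of the groups $H^{n-1}(F_{f_t})$. It is a filtration by mixed Hodge substructures, so $\overline V=\Gr^WV$ is graded by the index $w$ of $W$ as well as by $(a,b)$. The limit weight is $w'=\lfloor a\rfloor+\lfloor b\rfloor$.

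By \cite{St}, \cite{Sa88}, $W$ is the monodromy filtration of $N$. Its center is $w_0=n-1$ for the eigenvalues $\neq1$ and $w_0=n$ for the eigenvalue $1$. In both cases $w'-w_0=a+b-n$. On $\Gr^W_wV$, the limit weight filtration is the monodromy filtration of $N_t$ with center $w$. Thus $N$ and $N_t$ induce commuting operators $\overline N$ and $\overline N_t$ on $\overline V$, of degrees $(-2,0)$ and $(0,-2)$ with respect to $(w-w_0,w'-w)$. Each satisfies the hard Lefschetz property for its own grading, and both preserve $a-b$. By the primitive decomposition, $\overline V$ is a direct sum of subspaces with bases
\[
\overline N^{\,i}\,\overline N_t^{\,i'}v\qquad(0\leq i<l,\ 0\leq i'<l'),
\]
where $v$ is homogeneous with $(w-w_0,w'-w)=(l-1,l'-1)$. The set of bidegrees of such a subspace is stable under $P\mapsto P^*$.

If the subspace meets an outer bidegree, the bidegree of $v$ is therefore high. By Theorem \ref{thm:comp}, $N_t$ vanishes in that bidegree. Hence $l'=1$, and $w'=w$ on the whole subspace. It follows that the power of $\overline N$ between $\overline V^P$ and $\overline V^{P^*}$ is bijective for outer $P$. These spaces are the graded spaces of $V^P$ and $V^{P^*}$, so (i) follows.

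For (ii), by the symmetry in $a$ and $b$ we may assume $P=(a,b)$ with $a\notin[\delta,n-\delta]$. Then $w'=w$ in every bidegree with first entry $a$. Hence, for $\lambda=\exp(2\pi\sqrt{-1}a)$,
\[
\dim V^{a,b}=\dim\Gr_F^{\lfloor a\rfloor}\Gr^W_{\lfloor a\rfloor+\lfloor b\rfloor}V_\lambda=\dim H^{n-1}(F_{f_t})^{a,b}.\qedhere
\]
\end{proof}

The assumption of Lemma \ref{lem:HL} holds in the situation of Theorem \ref{thm:A}. For convenient $f$ this is Kouchnirenko's theorem \cite{Ko}. For an isolated singularity it follows from the semicontinuity of the Milnor number.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:HL} (i), a block of $H$ or $V$ that passes through an outer bidegree $P$ also passes through $P^*$, and is therefore long.

Put $\e=\e((-1)^\kappa\lambda)$ and choose $\delta$ with $\kappa/2+\e<\delta\leq\delta(f)$. By Galois conjugation we may assume $(-1)^\kappa\lambda=\exp(2\pi\sqrt{-1}\e)$. Suppose that a block of size $k$ and eigenvalue $\lambda$ is not long, and let $(a,b)$ be its bottom. Then $a\geq\delta$ and $a+k-1\leq j+1-\delta$, which gives
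\[
\e<a-\frac{\kappa}{2}<1-\e .
\]
This contradicts $a-\kappa/2\equiv\e$ modulo $\ZZ$. So all such blocks are long, and Lemma \ref{lem:long} finishes the proof.
\end{proof}

Corollary \ref{cor:MT} follows. Indeed, for $\lambda\neq1$ the right side of \eqref{eq:A} is $1/\ord(\lambda)$ if $\kappa=0$, and at most $1/2+1/3$ if $\kappa=1$. For $\lambda=1$ it equals $1$ for both $\kappa=1$ and $\kappa=2$. Applying Lemma \ref{lem:HL} (ii) at both ends of the pencil, we also obtain the following result on spectral pairs.

\begin{theorem}\label{thm:sp}
Let $f$ be convenient or have an isolated singularity at $0$, and let $g$ be non-degenerate with the same Newton polyhedron. Then for $j\geq1$ we have $\dim H^j(F_f)^{a,b}=\dim H^j(F_g)^{a,b}$ unless $\delta(f)\leq a,b\leq j+1-\delta(f)$.
\end{theorem}

We now turn to optimality. The examples for Theorem \ref{thm:B} are non-degenerate polynomials written in coordinates in which the Newton boundary is a simplex.

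\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $e$ be the order of $(-1)^{n-k}\lambda$. If $e\geq2$, put $(r,b,c)=(k,e,ke)$. If $e=1$, then $k<n$, and we put $(r,b,c)=(k+1,2,4)$. In both cases $d=rb+c$ is even, and the asserted value of $\delta(f)$ is $(n-r)/2+1/b$. Let
\[
h_0=(x_1\cdots x_r)^b(x_1^c+\cdots+x_r^c),\qquad h=h_0+\sum_{i=1}^rc_ix_i^{d+1},
\]
with general coefficients $c_i$. Then $h$ is convenient and non-degenerate, and the exponents of $h_0$ span a simplex that is a face of $\Gamma_+(h)$.

We apply \eqref{eq:MT1} to $h$. If $e\geq2$, the vertices of this simplex lie in $e\ZZ^r_{>0}$. So $h$ has a block of size $r=k$ for each primitive $e$-th root of unity. If $e=1$, let $\gamma$ be the edge joining $(6,2,2,\ldots,2)$ and $(2,6,2,\ldots,2)$. The point $(2,2,1,\ldots,1)$ lies in the relative interior of $\frac12\gamma$. So $h$ has a block of size $r-1=k$ with eigenvalue $-1$. Adding the square of a new variable multiplies the monodromy by $-1$ (\cite{ST}). Hence in both cases $h+z_1^2+\cdots+z_{n-r}^2$ has a block of size $k$ with eigenvalue $\lambda$.

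Consider the connected group of automorphisms $(x,z)\mapsto(Bx,z+R(x))$ of $\CC^n$, where $B\in GL_r(\CC)$ and the components of $R$ are forms of degree $d/2$. For a general element $\rho$ put
\[
f=\Big(h+\sum z_i^2\Big)\circ\rho,\qquad f^0=\Big(h_0+\sum z_i^2\Big)\circ\rho .
\]
Then $f$ has an isolated singularity and $J_{k,\lambda}(f)>0$. Its Newton polyhedron is that of $\sum x_i^d+\sum z_i^2$, whose monodromy has finite order. So $J_{k,\lambda}(\Gamma)=0$.

The face polynomials of $f$ are the restrictions of $f^0$ to coordinate subspaces $\Lambda$. For $\Lambda\subset\{x=0\}$ they are sums of squares, and the face hypersurfaces are smooth. For the other $\Lambda$ we may work in $\{x\neq0\}$, where the group acts transitively and where $\{h_0=0\}$ has simple normal crossings with multiplicities $\leq b$. By Kleiman's theorem \cite{Kl}, $\rho(\Lambda)$ is transversal there to the smooth part of $\{h_0+\sum z_i^2=0\}$, and to all intersections of $\{z=0\}$ with components of $\{h_0=0\}$. So at a singular point, the face polynomial is analytically equivalent to the sum of $n-r$ squares and a monomial in other variables with exponents $\leq b$. Proposition \ref{prp:me} (i) gives $\delta(f)\geq(n-r)/2+1/b$. Strict inequality would contradict Theorem \ref{thm:A}.
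\end{proof}

In the last proof we detect a Jordan block by integrating over a real chain, an idea of Malgrange \cite{Ma}.

\begin{proof}[Proof of Theorem \ref{thm:C} (ii)]
In the variables $x_1,x_2,x_3,w$ put $m=x_1x_2x_3$ and
\[
p=(x_2^2-x_1^4)(x_3^2-x_2^4)(x_1^2-x_3^4),\qquad f=m^2\big((w+m)^2+p\big).
\]
The monomials $\xi_i=x_i^2/x_{i+1}$ ($i\in\ZZ/3$) are multiplicatively independent, and
\[
p=m^2\prod_i(1-\xi_i^2),\qquad m=\xi_1\xi_2\xi_3,\qquad x_i^7=\xi_i^3\xi_{i+1}m.
\]

\emph{Step 1: $\delta(f)=3/2$.} Give the variables positive weights. Then some $\xi_i$ has positive weight. Suppose first that another one has negative weight. Then the initial form $p'$ of $p$ is a monomial times at most one factor $1-\xi_i^2$. The initial form of $f/m^2$ is $w^2$, $p'$ or $w^2+p'$, and each has a smooth zero scheme in the torus.

Otherwise $p'=m^2\Pi$, where $\Pi$ is a product of at most two of the factors $1-\xi_i^2$. The initial form of $f/m^2$ is then $w^2$, $m^2(1+\Pi)$ or $m^2((w/m+1)^2+\Pi)$. Only the last can define a singular hypersurface. It does so when $\Pi$ has two factors, as for the weights $(1,2,4,7)$. Its local equation at a singular point is $u_0^2+u_1u_2$, with minimal exponent $3/2$.

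\emph{Step 2: $H^3(F_f)$ has no block of size $\geq3$ with eigenvalue $-1$.} By \eqref{eq:range}, the bottom of such a block would be a class of weight $\leq2$ in the kernel of $N$. So by \eqref{eq:Wang} it suffices to show that $W_2H^3(K_0)=0$, where $K=\loc_f(f^*L_{-1})$. We rename $w+m$ as $w$, so that $f=m^2(w^2+p)$.

For a variety $U$ over $\CC^3$, let $H^*(U)_0$ be the cohomology of the preimage of a small ball, with its mixed Hodge structure as the stalk of a direct image. Take
\[
U=\{(x,v_1,v_2)\mid m\neq0,\ v_1v_2=p,\ (v_1,v_2)\neq(0,0)\}.
\]
With $w=(v_1-v_2)/2$, this smooth variety is the double cover of an open subset of $\CC^4$ obtained by extracting $\sqrt{w^2+p}$. Removing the smooth ramification divisor does not change the anti-invariant cohomology, and leaves the double cover of $\{f\neq0\}$ defined by $\sqrt f$. Also, the roots $w$ of $w^2+p$ tend to $0$ with $x$. Hence $H^3(K_0)$ is the anti-invariant part of $H^3(U)_0$.

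The open sets $\{v_i\neq0\}$ cover $U$. Each is $(\CC^*)^3\times\CC^*$, so its $H^3(\cdot)_0$ has weight $6$. Their intersection is $U'\times\CC^*$, where $U'=\{mp\neq0\}$ is the complement of nine smooth surfaces. The local cohomology of $\CC^3$ at $0$ along a smooth surface is $\QQ(-1)$ in degree $2$. Along a curve or a point it has weights $\geq4$. By the Mayer--Vietoris spectral sequence for these supports, $H^1(U')_0$ has weights $\geq2$ and $H^2(U')_0$ has weights $\geq4$. Hence $W_2H^2(U'\times\CC^*)_0=0$. The Mayer--Vietoris sequence for $U$ now gives $W_2H^3(U)_0=0$.

\emph{Step 3: a non-degenerate polynomial has such a block.} Put
\[
q=m^2-\sum_vc_vx^v,\qquad g=m^2(w^2+q),
\]
where $v$ runs over the vertices of $\Gamma_+(p)$ other than $(2,2,2)$, and the $c_v>0$ are general. Then $g$ is non-degenerate and $\Gamma_+(g)=\Gamma_+(f)$. The function $1-q/m^2$ is a polynomial in the $\xi_i^2$ with positive coefficients and no constant term, and it contains each monomial $\xi_i^2$. For small $\eta>0$ let
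\[
D=\{x\in\RR_{>0}^3\mid q\geq0,\ m\leq\eta\}.
\]
The $\xi_i$ are bounded on $D$, independently of $\eta$, so $D$ lies in a small ball. Moreover $D$ contains a small cube $\{0<\xi_i\leq\eta'\}$ on which $q\geq m^2/2$.

For small $t>0$ consider the two sheets $w=\pm\sqrt{-1}\,(m^2q-t)^{1/2}/m$ over $D\cap\{m^2q\geq t\}$, with opposite orientations. They form a compact $3$-chain $C_t$ in the Milnor fiber $\{g=t\}$, with boundary in $\{m=\eta\}$. As $t\to0$, this boundary converges to a compact cycle along which $g|_{m=\eta}$ is a submersion. Indeed, on the real slice $\{m=\eta\}$ the function $q$ is concave in $\log x$ and takes positive values, so its zeros are regular points. Thus $\partial C_t$ extends to a family of cycles over a whole disc $|t|\ll1$. Consequently the variation of $C_t$ around $t=0$ is a closed cycle of the Milnor fiber, modulo chains in $\{m=\eta\}$.

The form $\omega=w\,dx_1dx_2dx_3$ vanishes on $\{m=\eta\}$. So for
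\[
I(t)=\int_{C_t}\omega=2\sqrt{-1}\int_{D\cap\{m^2q\geq t\}}(m^2q-t)^{1/2}\,\frac{dx}{m},
\]
the difference $I(e^{2\pi\sqrt{-1}}t)-I(t)$ is a period of $\omega$ over a horizontal family of classes in $H_3(F_g)$. By the regularity of the Gauss--Manin connection, the relative period $I(t)$ has a convergent expansion in terms $t^a(\log t)^l$. Its Mellin transform is
\[
\int_0^\infty t^{s-1}I(t)\,dt=2\sqrt{-1}\,{\rm B}(s,3/2)\int_D(m^2q)^{s+1/2}\,\frac{dx}{m}.
\]
The last integral converges for $s>-1/2$. Its part over the cube is at least a positive constant times $(s+1/2)^{-3}$ as $s\to-1/2$. The beta function ${\rm B}(s,3/2)$ is finite and non-zero at $s=-1/2$. So the Mellin transform has a pole of order $\geq3$ there, and $I(t)$ contains a term $t^{1/2}(\log t)^l$ with $l\geq2$. For the largest such $l$, this term survives in the difference, multiplied by $-2$. Hence $H^3(F_g)$ has a block of size $\geq3$ with eigenvalue $-1$.

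Finally, Theorem \ref{thm:C} (i) and Step 2 give $J_{4,-1}(\Gamma)=J_{4,-1}(f)=0$. So this block has size $3$, and $J_{3,-1}(\Gamma)>0=J_{3,-1}(f)$.
\end{proof}

\begin{remark}
Up to a monomial, each face polynomial is pulled back from a torus of dimension $\leq n-1$. So $\delta(f)\leq(n-1)/2$ for degenerate $f$, by \cite[Theorem E]{MP}. Thus for $j=n-1$ and $k=1$, the condition \eqref{eq:A} is just non-degeneracy. On the other hand, suppose that $f$ is convenient and degenerates only through ordinary double points on the $(n-1)$-dimensional tori of some facets. Then $\delta(f)=(n-1)/2$. In this case Stapledon's formulas count all the blocks of size $\geq3$, and all the blocks of size $2$ with eigenvalue $\neq(-1)^{n-1}$.
\end{remark}

\begin{remark}
For $j=n-1$, the bound of Theorem \ref{thm:C} (i) is optimal when $k=n$, by Theorem \ref{thm:B}, and when $(n,k,\lambda)=(4,3,-1)$. We do not know whether it is optimal in all cases. Nor do we claim that \eqref{eq:A} is optimal in the degrees $j<n-1$.
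\end{remark}

\end{document}
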